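\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\weff}{\omega_{\rm eff}}
\newtheorem{result}{Result}

\begin{document}

\title{When is phantom energy domination a transient stage in $f(R)$ cosmology?\\
A necessary and sufficient condition for evading the Big Rip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $f(R)$ theories of gravity are often invoked to save a phantom universe from the Big Rip, usually on the basis of special solutions of special models. In this article we decide which theories do so. We allow any $f$ with $f'>0$, $f''>0$ and a non-negative potential, and any fluid whose equation of state parameter $\omega$ is bounded and eventually stays a finite distance below $-1$. We treat every expanding orthogonal Bianchi model of type I--VIII, and type IX under a bound on the spatial curvature. The universe is future geodesically complete if and only if $\int f''/(f'\sqrt R)\,dR$ diverges at the high curvature end of the theory. When $f$ is defined for all large $R$, this means $\int^\infty R^{-3/2}\ln f\,dR=\infty$. When instead $f'$ diverges at a finite curvature, every solution tends to de Sitter space, although the phantom density grows without bound. For constant $\omega$ the density parameter of the fluid then tends to $\max\{0,-4-3\omega\}$, so it dies out precisely when $\omega\ge-4/3$.
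\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

The $f(R)$ theories \cite{sotiriou,defelice} extend General Relativity by taking the gravitational Lagrangian to be a nonlinear function of the Ricci scalar. They contain a successful model of inflation \cite{starobinsky}, as well as models which join inflation to the present acceleration \cite{no2003}.

The nature of the dark energy behind this acceleration is unknown, and its equation of state (EoS) parameter $\omega$ may lie below $-1$. The density of such a phantom component grows as the universe expands. Three futures are usually considered for it: {\bf i)} a Big Rip at a finite time \cite{caldwell,not}; {\bf ii)} a Little Rip, in which the curvature diverges only after an infinite time \cite{little}; {\bf iii)} an approach to de Sitter space, as in the pseudo-rip \cite{pseudo}. In an isotropic universe governed by General Relativity, the last two are excluded if $\omega$ stays a finite distance below $-1$. Recent discussions of what phantom behaviour implies can be found in References \cite{mishra,simpson}.

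Moraes, Sahoo, Taori and Sahoo \cite{moraes} proposed that $f(R)$ gravity by itself makes the phantom era transient. They took $f$ of the form given in \cite{no2003}, a locally rotationally symmetric Bianchi I metric and the Hubble parameter $H=h_0/(t_0-t)$, and reported that $\omega$ rises above $-1$ after the Rip. However, the scale factor and the curvature of that solution diverge at $t_0$, so no observer reaches the later stage. Their proposal raises a well posed question: for which $f$ does a universe containing phantom energy actually survive it?

Several partial answers exist. An $R^2$ term can remove singularities produced by other curvature terms \cite{abdalla,no2008}. On the other hand, power-law Big Rip solutions exist for $R^n$ gravity with a phantom fluid \cite{abdalla}, including $n=2$ \cite{elizalde}. Nojiri, Odintsov and S\'aez-G\'omez \cite{nos} reconstructed a function growing like $\exp(c\sqrt R)$ from a vacuum Little Rip, and remarked that a general condition on $f$ for avoiding the Big Rip seemed hard to obtain. Vacuum runaway solutions were studied by Ivanov and Toporensky \cite{ivanov} and by Shtanov, Sahni and Mishra \cite{shtanov}. The last work is the closest to our criterion. For particular families of rapidly growing functions it finds isotropic asymptotic solutions ending either in a Big Rip or in eternal inflation, and the critical exponent $1/2$ already appears there. Late-time theorems for Bianchi models in $f(R)$ gravity without a phantom fluid were given in \cite{cotsakis,macnay}. For surveys, see \cite{deharo,noot}. To our knowledge, no necessary and sufficient condition for general $f$ has been given.

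In the present article we prescribe the fluid and make no ansatz for $f$ or for the expansion. Let $R_*\le\infty$ be the upper end of the curvature range of the theory, and define
\begin{equation}\label{I}
\cI=\int_{R_1}^{R_*}\frac{f''(R)}{f'(R)\sqrt R}\,dR ,
\end{equation}
where $R_1>0$ is any point of that range. Under the assumptions (A), (B) and (C) stated in Sections \ref{sec:br}--\ref{sec:cos}, we prove that \emph{every} solution has the future listed in Table \ref{tab}. For the theories in its last row, and also for exponential $f$, we then show that the fluid becomes dynamically negligible exactly when its limiting EoS parameter is at least $-4/3$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Theory & Lifetime & Final state\\
\hline
$f'$ bounded (so $\cI<\infty$) & finite & Big Rip, or $R\to R_*$ at finite scale factor\\
$f'$ unbounded, $\cI<\infty$ & finite & Big Rip\\
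$R_*=\infty$, $\cI=\infty$ & infinite & Little Rip\\
$R_*<\infty$, $f'$ unbounded (so $\cI=\infty$) & infinite & de Sitter, $H^2\to R_*/12$\\
\hline
\end{tabular}
\caption{The future of a phantom universe in $f(R)$ gravity.}\label{tab}
\end{table}

\section{A short account of the Big Rip and its alternatives}\label{sec:br}

We use the signature $(-+++)$ and units with $8\pi G=1$. Let $a$ be the mean scale factor, with $a(0)=1$, and let $H=\dot a/a$ and $N=\ln a$. A conserved fluid with pressure $p=\omega\rho$ obeys
\begin{equation}\label{gamma}
\frac{d\ln\rho}{dN}=\gamma,\qquad \gamma\equiv-3(1+\omega).
\end{equation}
For constant $\gamma>0$, the Friedmann equation $3H^2=\rho$ of General Relativity makes $a$ diverge after the time $2/(\gamma H(0))$. We will allow more general matter.

\medskip\noindent
{\bf (A)} The total density is a smooth positive function $\rho(a)$, and
\[
0<\gamma_-\equiv\liminf_{a\to\infty}\gamma\le\gamma_+\equiv\limsup_{a\to\infty}\gamma<\infty .
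\]

A phantom fluid with constant $\omega<-1$, together with any amount of dust and radiation, satisfies (A). The assumption provides positive constants $\rho_1,\gamma_1,\gamma_2$ such that
\begin{equation}\label{rho}
\rho\ge\rho_1a^{\gamma_1},\qquad \gamma\le\gamma_2\qquad\text{for all }a\ge1 .
\end{equation}

Let $[0,T)$ be the maximal interval of cosmic time on which a solution exists. Suppose that $a$, $\rho$ and $|p|$ tend to infinity as $t\to T$, and that $H$ and $R$ are unbounded above. We call this a \emph{Big Rip} if $T<\infty$ and a \emph{Little Rip} if $T=\infty$. All statements refer to the Jordan frame, in which the fluid is conserved and test particles follow geodesics.

\section{Structure of the $f(R)$ theories under consideration}\label{sec:fr}

The action $\int\sqrt{-g}\,d^4x\,[f(R)/2+L_m]$ gives the field equations \cite{sotiriou,defelice}
\begin{equation}\label{fe}
FG_{\mu\nu}=T_{\mu\nu}-\tfrac12Ug_{\mu\nu}+\nabla_\mu\nabla_\nu F-g_{\mu\nu}\Box F,
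\qquad F\equiv f'(R),\quad U\equiv RF-f .
\end{equation}
Their trace is
\begin{equation}\label{trace}
3\Box F=FR-2U-\rho+3p .
\end{equation}

\noindent
{\bf (B)} The function $f$ is smooth on an interval $J=(R_-,R_*)$ with $0<R_*\le\infty$. On $J$ one has $f''>0$ and $U\ge0$, and $F$ maps $J$ onto $(0,F_*)$, where $F_*\le\infty$.

\medskip
The inequalities $F>0$ and $f''>0$ are the usual conditions against ghosts and against the Dolgov--Kawasaki instability \cite{sotiriou,dolgov}. If $0\in J$, convexity gives $U\ge-f(0)$, so $U\ge0$ is automatic when $f(0)\le0$.

Let $\cR(\phi)$ be the inverse function of $F$, and regard $U$ as a function of $\phi=F$. Then $dU/d\phi=\cR$ is increasing. Since $U\ge0$,
\begin{equation}\label{U}
U(\phi)\ge U(\phi)-U(\lambda\phi)\ge(1-\lambda)\,\phi\,\cR(\lambda\phi),\qquad 0<\lambda<1 .
\end{equation}
The source of the Friedmann equation will be
\begin{equation}\label{E}
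E\equiv\frac{\rho+U/2}{F}.
\end{equation}
Let $E_0$ be its infimum over all $a\ge1$ and $0<F<F_*$, and put $\phi_1=F(R_1)$. We use \eqref{rho} when $F\le2\phi_1$, and \eqref{U} with $\lambda=1/2$ when $F>2\phi_1$. This gives
\begin{equation}\label{E0}
E_0\ge\min\{\rho_1/(2\phi_1),\,R_1/4\}>0 .
\end{equation}

In terms of $\cR$, the integral \eqref{I} reads
\begin{equation}\label{I2}
\cI=\int_{\phi_1}^{F_*}\frac{d\phi}{\phi\sqrt{\cR(\phi)}} .
\end{equation}
It is finite if $F_*<\infty$. If $R_*<\infty$, it diverges exactly when $F_*=\infty$.

If $R_*=\infty$, we insert $R^{-1/2}=\frac12\int_R^\infty u^{-3/2}du$ in \eqref{I} and exchange the integrations, obtaining $\cI=\frac12\int_{R_1}^\infty u^{-3/2}\ln[F(u)/\phi_1]\,du$. For large $R$, convexity gives $F(R)\le f(2R)$ and $f(R)\le2RF(R)$. Therefore, in this case,
\begin{equation}\label{I3}
\cI=\infty\quad\Longleftrightarrow\quad\int^\infty\frac{\ln f(R)}{R^{3/2}}\,dR=\infty .
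\end{equation}

\section{Cosmological formulation of Bianchi phantom universes}\label{sec:cos}

\subsection{Field equations}

We consider the metric
\begin{equation}
ds^2=-dt^2+h_{ij}(t)\,\theta^i\theta^j ,
\end{equation}
where $\theta^i$ are left-invariant one-forms on a three-dimensional Lie group. The fluid moves orthogonally to the slices, and $a^6=\det h(t)/\det h(0)$. We write $k_{ij}=\frac12\dot h_{ij}=Hh_{ij}+\sigma_{ij}$ and introduce
\begin{equation}
S=\tfrac12\sigma_{ij}\sigma^{ij},\qquad K=-\tfrac12\,{}^{(3)}\!R,\qquad
P=H+\frac{\dot F}{F},\qquad Q=H+P,\qquad \tau=\ln(a^2F).
\end{equation}
Note that $\dot\tau=Q$. Our strategy is to bound $Q$ from both sides by functions of $\tau$.

Equation \eqref{trace} and the spatial components of \eqref{fe} become
\begin{align}
3(\ddot F+3H\dot F)&=F(4E-R)+\gamma\rho,\label{Feq}\\
\dot k^i{}_j+(2H+P)k^i{}_j+{}^{(3)}\!R^i{}_j&=\left(\frac E3+\frac R6\right)\delta^i_j .\label{keq}
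\end{align}
With $R=\cR(F)$ and $\rho=\rho(a)$, they form a smooth system of ordinary differential equations for $(h,k,F,\dot F)$. As usual, the constraints are preserved by virtue of the Bianchi identities. The Hamiltonian constraint is
\begin{equation}\label{con}
3HP=E+S+K .
\end{equation}

The identity $R=6\dot H+12H^2+2S-2K$ gives the first equation below. The second follows by adding to it the derivative of $\dot F/F=P-H$, taken from \eqref{Feq}, and eliminating $E$ with \eqref{con}. The third is their sum:
\begin{align}
\dot H&=\frac R6-2H^2+\frac{K-S}{3},\label{Hd}\\
\dot P&=-\frac R6-P^2+3HP+\frac{\gamma\rho}{3F}-\frac53S-K,\label{Pd}\\
\dot Q&=-2H^2-P^2+3HP+\frac{\gamma\rho}{3F}-2S-\frac23K .\label{Qd}
\end{align}
The curvature $R$ has cancelled in \eqref{Qd}. This is what allows us to treat an arbitrary $f$.

We next differentiate \eqref{con}, using \eqref{Hd}, \eqref{Pd} and $\dot E=\gamma H\rho/F+(P-H)(R/2-E)$. The result is $\dot S+\dot K=-(4H+2P)S-2HK$, that is,
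\begin{equation}\label{W}
\frac{d}{dt}\left[a^2(S+K)\right]=-2Qa^2S .
\end{equation}

We handle the spatial curvature as in Wald's no-hair theorem \cite{wald}, from which we take the inequality ${}^{(3)}\!R\le\cK/a^2$. Here $\cK=0$ for types I--VIII. For type IX, $\cK$ is the scalar curvature of the round metric with the same volume as $h(0)$.

\medskip\noindent
{\bf (C)} The initial data satisfy the constraints, $H(0)>0$ and $\cK\le E_0$.

\medskip
The last inequality is a restriction only for type IX. From now on (A)--(C) are in force. The letters $C$ and $c$ denote positive constants which may depend on the theory, the fluid and the initial data, but not on time.

\subsection{Bounds on the expansion}

As long as $H>0$ we have $a\ge1$, so that $K\ge-E_0/2\ge-E/2$. The constraint then gives
\begin{equation}\label{b1}
3HP\ge\frac E2+S\ge\frac{E_0}{2},\qquad S-K=3HP-E-2K\le3HP .
\end{equation}
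By continuity $H$ cannot reach zero at any $t<T$. Hence $H$ and $P$ are positive and \eqref{b1} holds on all of $[0,T)$. In particular $a$, $aF$ and $\tau$ increase.

By \eqref{W}, $a^2(S+K)$ does not increase. Since $S\ge0$, $a^2K\ge-\cK/2$ and $P\le Q$, it follows that
\begin{equation}\label{b2}
S+|K|\le\frac{C}{a^2},\qquad\int_0^TPS\,dt<\infty .
\end{equation}

From \eqref{b1} we also have $\rho/F\le E\le6HP$ and $-K\le3HP$. With $\Gamma=6+2\gamma_2$, Equations \eqref{Pd} and \eqref{Qd} therefore imply
\begin{equation}\label{b3}
\dot P\le-\frac R6+P(\Gamma H-P),\qquad\dot Q\le P(\Gamma H-P).
\end{equation}
Thus $Q$ decreases whenever $Q>(\Gamma+1)H$, and so
\begin{equation}\label{b4}
Q(t)\le\max\Big\{Q(0),\,(\Gamma+1)\max_{[0,t]}H\Big\}.
\end{equation}

Define $M(t)=1+\max\{0,\max_{[0,t]}R\}$. By \eqref{Hd} and \eqref{b2}, $\dot H\le M(t)/6+C-2H^2$ on $[0,t]$. Hence $H^2\le CM(t)$ on that interval. Combining this with \eqref{b4}, and using $Q^2\ge4HP$ and \eqref{b1} for the lower bound, we obtain
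\begin{equation}\label{main}
\tfrac23E\le Q^2\le CM .
\end{equation}
If $F_*=\infty$, the inequality $F(s)\le e^{\tau(s)}\le e^{\tau(t)}$ for $s\le t$ gives in addition
\begin{equation}\label{M}
M\le1+\max\{0,\cR(e^\tau)\}.
\end{equation}

Finally, suppose that $T<\infty$ and $\sup F<F_*$. Then $M$ is bounded, and so are $H$, $P$, $\dot F/F$ and $k_{ij}k^{ij}=3H^2+2S$. It follows that $F$ stays in a compact subset of $(0,F_*)$ and that $h(t)$ stays uniformly equivalent to $h(0)$. The solution of \eqref{Feq}--\eqref{keq} then extends beyond $T$, which is impossible. Therefore
\begin{equation}\label{cont}
T<\infty\quad\Longrightarrow\quad\sup_{[0,T)}F=F_* .
\end{equation}

\subsection{The lifetime of the universe}\label{sec:life}

Let us first assume $\cI<\infty$, and put $\delta=\gamma_1/(4+2\gamma_1)$. Choose $\tau_1\ge\tau(0)$ such that $e^{\delta\tau_1}\ge2\phi_1$ and, if $F_*$ is finite, $e^{\delta\tau_1}\ge F_*$. At any instant with $\tau\ge\tau_1$ there are two possibilities.

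If $F\le e^{\delta\tau}$, then \eqref{rho} and $a^2=e^\tau/F$ give
\[
E\ge\rho_1e^{\gamma_1\tau/2}F^{-1-\gamma_1/2}\ge\rho_1e^{\gamma_1\tau/4}.
\]
If $F>e^{\delta\tau}$, which requires $F_*=\infty$, then \eqref{U} gives $E\ge\frac14\cR(e^{\delta\tau}/2)>0$. In both cases \eqref{main} yields
\begin{equation}
\frac{dt}{d\tau}=\frac1Q\le\sqrt{\frac{3}{2\rho_1}}\,e^{-\gamma_1\tau/8}+\sqrt{\frac{6}{\cR(e^{\delta\tau}/2)}},
\end{equation}
where the last term is omitted if $F_*<\infty$. For $\tau\le\tau_1$ we simply use $Q^2\ge2E_0/3$. Integrating with the help of \eqref{I2},
\begin{equation}\label{T}
T\le\sqrt{\frac{3}{2E_0}}\,[\tau_1-\tau(0)]+\frac{8}{\gamma_1}\sqrt{\frac{3}{2\rho_1}}\,e^{-\gamma_1\tau_1/8}+\frac{\sqrt6}{\delta}\,\cI<\infty .
\end{equation}
This bound does not depend on the initial expansion rate or shear.

Let us now assume $\cI=\infty$, so that $F_*=\infty$. By \eqref{main} and \eqref{M}, $\dot\tau\le C\sqrt{\cR(e^\tau)}$ whenever $e^\tau\ge\phi_1$. Since
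\[
\int_{\ln\phi_1}^\infty\frac{d\tau}{\sqrt{\cR(e^\tau)}}=\cI=\infty,
\]
$\tau$ is bounded on bounded time intervals, and so is $F\le e^\tau$. By \eqref{cont}, $T=\infty$.

It remains to consider observers who are not comoving. Take a future directed causal geodesic with affine parameter $s$, and let $u$ be the norm of the spatial part $u^i$ of its tangent vector. Then $(dt/ds)^2=m^2+u^2$ with $m=0$ or $1$, and the geodesic equation gives
\[
\frac{d(u^2)}{dt}=-2k_{ij}u^iu^j\le2\big(\sqrt{2S}-H\big)u^2 .
\]
By the inequality between arithmetic and geometric means, and by \eqref{b1},
\[
\sqrt{2S}-H\le\frac{S}{2H}\le\frac{3PS}{E_0}.
\]
The right-hand side is integrable by \eqref{b2}, so $u$ and $dt/ds$ are bounded. The slices are homogeneous and hence complete. On a finite interval of $s$ the geodesic thus stays in a compact subset of the tangent bundle and can be extended. We have proved the following.

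\begin{result}\label{r1}
Assume (A)--(C). If $\cI<\infty$, every solution has a finite lifetime, bounded by \eqref{T}. If $\cI=\infty$, every solution exists for all $t\ge0$ and is future timelike and null geodesically complete.
\end{result}

\subsection{The final state}

Let $x=P/H>0$, so that $d\ln F/dN=x-1$. Wherever $R\ge0$, Equations \eqref{Hd}, \eqref{b3} and \eqref{b1} give
\begin{equation}\label{x}
\frac{d\ln x}{dN}\le\Gamma+2-x+\frac{S-K}{3H^2}\le\Gamma+2 .
\end{equation}

Suppose that $F_*=\infty$. Then $\tau\to\infty$ as $t\to T$. This follows from $Q^2\ge2E_0/3$ if $T=\infty$, and from \eqref{cont} and $F\le e^\tau$ if $T<\infty$.

If $a$ were bounded, $F=e^\tau/a^2$ would tend to infinity and $R$ would eventually be positive. By \eqref{x}, $x$ would then be bounded on the finite range of $N$, and so would $\ln F$. This is a contradiction. Hence $a\to\infty$, and by (A) also $\rho,|p|\to\infty$.

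Whenever $a\to\infty$ in a finite time, $H$ is unbounded, and by \eqref{main} so is $R$. The same conclusion holds for any $T$ if $F_*=R_*=\infty$. Indeed, \eqref{U} gives $E\ge\min\{\rho/L,\cR(L/2)/4\}$ for every $L>0$. Therefore $E\to\infty$, and \eqref{main} and \eqref{b4} show that $R$ and $H$ are unbounded.

Suppose finally that $F_*<\infty$, so that $T<\infty$, and that $a$ is bounded. Since $a$ and $aF$ increase, $F$ has a limit at $T$. By \eqref{cont} this limit is $F_*$. In summary:

\begin{result}\label{r2}
Assume (A)--(C).
{\bf i)} If $F_*<\infty$, every solution ends at a finite time, either in a Big Rip or with $R\to R_*$ at a finite value of $a$.
{\bf ii)} If $F_*=\infty$, then $a\to\infty$ along every solution. The end is a Big Rip if $\cI<\infty$, and a Little Rip if $\cI=\infty$ and $R_*=\infty$.
\end{result}

For $R_*=\infty$, the second alternative in i) is the curvature singularity at finite $F$ discussed by Frolov \cite{frolov}. The remaining case, $F_*=\infty$ with $R_*<\infty$, is settled in the next section.

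\section{Solutions for particular classes of $f(R)$}\label{sec:cases}

\subsection{Functions of moderate growth}

By \eqref{I3}, no function which is bounded by a power of $R$ as $R\to\infty$ gives an infinite lifetime. For $f=R+\alpha R^2$ with $\alpha>0$, assumption (B) holds on $R>-1/(2\alpha)$. The Big Rip found in \cite{abdalla,elizalde} for a special solution is therefore the fate of every solution obeying (A) and (C).

The threshold lies far above polynomial growth. If $\ln f\sim cR^\beta$, the Big Rip is evaded exactly when $\beta\ge1/2$. If $\ln f\sim c\sqrt R/(\ln R)^q$, it is evaded exactly when $q\le1$.

The function of Reference \cite{no2003}, on which \cite{moraes} is based, is $f=R-\mu^4/R+\alpha R^2$ with $\alpha>0$. Its stable branch of positive curvature is $R>(\mu^4/\alpha)^{1/3}$, where $U=2\mu^4/R+\alpha R^2>0$. On this branch $F$ does not range down to zero. However, the derivation of \eqref{T} used only the lower bound in \eqref{main} and Equation \eqref{U} for $F>2\phi_1$, so it applies unchanged. With a fluid obeying (A), no solution can remain on that branch for an infinite time.

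\subsection{Steep functions}\label{sec:steep}

We call $f$ \emph{steep} if $F_*=\infty$ and
\begin{equation}\label{sv}
\cR(2\phi)/\cR(\phi)\to1\qquad\text{as }\phi\to\infty .
\end{equation}
Every theory with $F_*=\infty$ and $R_*<\infty$ is steep. So is every theory with $Rf''/f'\to\infty$ as $R\to\infty$, because $d\ln\cR/d\ln\phi=f'/(Rf'')$. Let us find the late-time form of all solutions of such a theory. By Result \ref{r2}, $N$ ranges over $[0,\infty)$.

Iterating \eqref{sv} and using monotonicity, we find for each $\epsilon>0$ a $\phi_\epsilon$ such that
\begin{equation}\label{potter}
0<\cR(\phi)\le\cR(\lambda\phi)\le(2\lambda)^\epsilon\,\cR(\phi)\qquad(\lambda\ge1,\ \phi\ge\phi_\epsilon).
\end{equation}
In particular, $\cR(\lambda\phi)/\cR(\phi)\to1$ for every fixed $\lambda>0$.

We first show that $F\to\infty$. Equations \eqref{main}, \eqref{M} and \eqref{potter} give $\rho/F\le E\le C(a^2F)^\epsilon$. Hence $F^{1+\epsilon}\ge c\,a^{\gamma_1-2\epsilon}$, and it suffices to take $\epsilon<\gamma_1/2$. Thus $R\ge R_1$ at late times.

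Next, we write \eqref{Hd} as
\begin{equation}\label{y}
\frac{dH^2}{dN}+4H^2=\frac R3+\frac23(K-S).
\end{equation}
The last term tends to zero by \eqref{b2}, so $\liminf H^2\ge R_1/12$ and $(S+|K|)/H^2=O(a^{-2})$. Equation \eqref{x} then gives $d\ln x/dN\le\Gamma+3-x$ at late times, so $x$ is bounded. Consequently there are $N_1$ and $L$ such that $R\ge R_1$ and $|d\ln F/dN|\le L$ for $N\ge N_1$.

Integrating \eqref{y}, we obtain
\begin{equation}
\frac{H^2(N)}{R(N)}=\frac13\int_0^{N-N_1}e^{-4n}\,\frac{R(N-n)}{R(N)}\,dn+O(e^{-2N}).
\end{equation}
Since $e^{-Ln}\le F(N-n)/F(N)\le e^{Ln}$, the ratio in the integrand tends to $1$ for each fixed $n$. It is positive, and by \eqref{potter} it is at most $(2e^{Ln})^\epsilon$ for large $N$. Taking $\epsilon L<4$, dominated convergence gives $H^2/R\to1/12$. By \eqref{y}, it follows that $d\ln H^2/dN\to0$.

Lastly, \eqref{U} with $\lambda$ arbitrarily small, together with $U(\phi)\le U(\phi_1)+\phi\cR(\phi)$ for $\phi\ge\phi_1$, shows that $U/(FR)\to1$. We have found that, as $a\to\infty$,
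\begin{equation}\label{asy}
F\to\infty,\quad\frac{R}{12H^2}\to1,\quad\frac{U}{6FH^2}\to2,\quad\frac{S+|K|}{H^2}\to0,\quad
\weff\equiv-1-\frac{2\dot H}{3H^2}\to-1 .
\end{equation}

Now let $R_*<\infty$. Then $H\to H_*\equiv\sqrt{R_*/12}$ and $\dot H\to0$. The scale factor grows exponentially, so $\sqrt S\le C/a$ is integrable in time. Since $d(h_{ij}/a^2)/dt=2(h_{il}/a^2)\sigma^l{}_j$, the metric $h/a^2$ converges to a positive definite limit.

It follows that the curvature of the slices and the spatial covariant derivative of $\sigma$ tend to zero in norm. The trace-free part of \eqref{keq} then gives $\dot\sigma^i{}_j\to0$. Through the Gauss, Codazzi and Ricci equations, these quantities determine the whole Riemann tensor.

\begin{result}\label{r3}
Assume (A)--(C). If $f$ is steep, every solution satisfies \eqref{asy}. If $F_*=\infty$ and $R_*<\infty$, the Riemann tensor of every solution tends to that of de Sitter space with $H^2=R_*/12$, in an orthonormal frame adapted to the slices.
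\end{result}

This completes the proof of Table \ref{tab}.

\section{Phantom energy domination as a transient stage}\label{sec:ts}

In $f(R)$ gravity the fluid enters the Friedmann equation with the effective coupling $G/F$. Its weight in that equation is therefore measured by
\begin{equation}
\Omega=\frac{\rho}{3FH^2}.
\end{equation}
Let $f$ be steep. Dividing \eqref{con} by $3H^2$ and using \eqref{asy}, we find $x=\Omega+2+o(1)$. Therefore
\begin{equation}\label{logistic}
\frac{d\ln F}{dN}=1+\Omega+o(1),\qquad\frac{d\ln\Omega}{dN}=\gamma-1-\Omega+o(1).
\end{equation}

Fix $\eta>0$. At late times the last expression is below $-\eta$ whenever $\Omega\ge\max\{0,\gamma_+-1\}+2\eta$. It is above $\eta$ whenever $\Omega\le\gamma_--1-2\eta$. Thus $\Omega$ leaves each of these regions after finitely many e-folds and cannot return. Letting $\eta\to0$ gives the bounds below. When $\gamma$ converges, inserting the limit of $\Omega$ in \eqref{logistic} gives the rates.

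\begin{result}\label{r4}
Assume (A)--(C) and let $f$ be steep. Every solution satisfies
\[
\max\{0,\gamma_--1\}\le\liminf\Omega\le\limsup\Omega\le\max\{0,\gamma_+-1\}.
\]
If $\omega\to\omega_\infty<-1$, then
\[
\Omega\to\max\{0,-4-3\omega_\infty\},\qquad F=a^{\chi+o(1)},\qquad\chi=\max\{1,-3(1+\omega_\infty)\}.
\]
In particular, $\Omega\to0$ if and only if $\omega_\infty\ge-4/3$. For $\omega_\infty>-4/3$ the decay is $\Omega=a^{-(4+3\omega_\infty)+o(1)}$.
\end{result}

The value $-4/3$ has a simple origin. By \eqref{logistic}, the geometry alone makes $F$ grow like $a$. A fluid whose density grows more slowly than $a$ is thus screened by the weakening of gravity. A fluid which grows faster forces $F$ to keep pace with it.

As an example, take the Born--Infeld-like function \cite{kruglov}
\begin{equation}\label{BI}
f=2R_*\Big(1-\sqrt{1-R/R_*}\Big)=R+\frac{R^2}{4R_*}+O(R^3).
\end{equation}
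Here $F=(1-R/R_*)^{-1/2}$ covers $(0,\infty)$ and $U=R_*(F+F^{-1}-2)\ge0$, so (B) holds and $f$ is steep.

Solutions which begin in a phantom dominated era exist for every constant $\omega<-1$ and every initial density. In the flat isotropic case, choose $R(0)>0$ with $RF=(1-3\omega)\rho$, put $H^2=R/(3-9\omega)$, and fix $P$ by \eqref{con}. Then $\Omega=1$ and $\weff=\omega$ at $t=0$, as in General Relativity.

By Results \ref{r1}, \ref{r3} and \ref{r4}, these solutions and all others obeying (C) are future complete and tend to de Sitter space. For $-4/3\le\omega<-1$ they also have $\Omega\to0$. Here the phantom era gives way to a de Sitter era without any singularity in between. By contrast, truncating \eqref{BI} at second order gives a theory in which all such solutions end in a Big Rip.

As a second example, take $f=R_0(e^{R/R_0}-1)$ with $R_0>0$, which is steep and has $\cI=\infty$. The fluid again becomes negligible for $-4/3\le\omega<-1$, but the geometry sustains a Little Rip. From $12H^2\sim R=R_0\ln F\sim\chi R_0N$ we obtain
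\begin{equation}
\ln a\sim\frac{\chi R_0}{48}\,t^2,\qquad H\sim\frac{\chi R_0}{24}\,t .
\end{equation}

One may ask whether $\weff$ can also return permanently above $-1$. In Bianchi type I with $F_*=\infty$, it cannot. For $R_*=\infty$ this is clear, since $H$ is unbounded.

For $R_*<\infty$, suppose that $\weff\le-1$ at some instant. Equation \eqref{Hd} with $K=0$ gives $12H^2\le R<R_*$ at that instant, and \eqref{y} shows that $a^4(12H^2-R_*)$ decreases. Hence $H$ tends to $H_*$ while staying below it, so $\weff<-1$ at arbitrarily late times. What comes to an end is the domination of the phantom fluid, while $\weff$ tends to $-1$.

\section{Discussion}\label{sec:dis}

Whether $f(R)$ gravity evades the Big Rip has usually been examined one solution at a time. For the stable theories of assumption (B), we have shown that the answer is decided by the single integral \eqref{I}. Within (A) and (C), it does not depend on the value of $\omega$, on the ordinary matter, on the Bianchi type or on the initial data.

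The idea of Reference \cite{moraes}, that phantom domination can be a passing stage without this being imposed, is thereby realized in regular space-times. It holds for all solutions of \eqref{BI} and of every other theory in the last row of Table \ref{tab}, provided $-4/3\le\omega_\infty<-1$. On the stable high curvature branch of the Nojiri--Odintsov function, on the other hand, a persistent phantom fluid always gives a finite lifetime.

A limiting curvature, accompanied by a weakening of the gravitational coupling, is an old proposal for removing the initial singularity \cite{markov,mukhanov}, and $f(R)$ models with a maximal curvature were studied in \cite{fabris,kruglov}. Our classification shows that, for a phantom future, a divergence of $f'$ at a finite curvature is both necessary and sufficient for an infinite lifetime with bounded curvature.

Our results concern spatially homogeneous solutions with an untilted fluid. We have not studied inhomogeneous perturbations, which require a microscopic model of the phantom component, nor the fate of bound systems as $G/F\to0$. Branches with $f''<0$ lie outside our assumptions, as do fluids with $\omega\to-1$ or $\omega\to-\infty$.

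\begin{thebibliography}{99}
\bibitem{sotiriou} T.~P. Sotiriou and V. Faraoni, Rev. Mod. Phys. {\bf 82} (2010) 451.
\bibitem{defelice} A. De Felice and S. Tsujikawa, Living Rev. Relativ. {\bf 13} (2010) 3.
\bibitem{starobinsky} A.~A. Starobinsky, Phys. Lett. B {\bf 91} (1980) 99.
\bibitem{no2003} S. Nojiri and S.~D. Odintsov, Phys. Rev. D {\bf 68} (2003) 123512.
\bibitem{caldwell} R.~R. Caldwell, M. Kamionkowski and N.~N. Weinberg, Phys. Rev. Lett. {\bf 91} (2003) 071301.
\bibitem{not} S. Nojiri, S.~D. Odintsov and S. Tsujikawa, Phys. Rev. D {\bf 71} (2005) 063004.
\bibitem{little} P.~H. Frampton, K.~J. Ludwick and R.~J. Scherrer, Phys. Rev. D {\bf 84} (2011) 063003.
\bibitem{pseudo} P.~H. Frampton, K.~J. Ludwick and R.~J. Scherrer, Phys. Rev. D {\bf 85} (2012) 083001.
\bibitem{mishra} S.~S. Mishra, arXiv:2605.27301.
\bibitem{simpson} G. Simpson, K. Bolejko and S. Walters, arXiv:2612.03097.
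\bibitem{moraes} P.~H.~R.~S. Moraes, P.~K. Sahoo, B. Taori and P. Sahoo, arXiv:1812.03873.
\bibitem{abdalla} M.~C.~B. Abdalla, S. Nojiri and S.~D. Odintsov, arXiv:hep-th/0409177.
\bibitem{no2008} S. Nojiri and S.~D. Odintsov, arXiv:0804.3519.
\bibitem{elizalde} E. Elizalde and D. S\'aez-G\'omez, arXiv:0903.2732.
\bibitem{nos} S. Nojiri, S.~D. Odintsov and D. S\'aez-G\'omez, arXiv:1108.0767.
\bibitem{ivanov} M.~M. Ivanov and A.~V. Toporensky, arXiv:1112.4194.
\bibitem{shtanov} Y. Shtanov, V. Sahni and S.~S. Mishra, arXiv:2210.01828.
\bibitem{cotsakis} S. Cotsakis and J. Miritzis, arXiv:gr-qc/9712026.
\bibitem{macnay} L. Macnay, arXiv:0810.3558.
\bibitem{deharo} J. de Haro, S. Nojiri, S.~D. Odintsov, V.~K. Oikonomou and S. Pan, arXiv:2309.07465.
\bibitem{noot} S. Nojiri, S.~D. Odintsov, V.~K. Oikonomou and O. Trivedi, arXiv:2611.27228.
\bibitem{dolgov} A.~D. Dolgov and M. Kawasaki, Phys. Lett. B {\bf 573} (2003) 1.
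\bibitem{wald} R.~M. Wald, Phys. Rev. D {\bf 28} (1983) 2118.
\bibitem{frolov} A.~V. Frolov, Phys. Rev. Lett. {\bf 101} (2008) 061103.
\bibitem{kruglov} S.~I. Kruglov, Int. J. Theor. Phys. {\bf 52} (2013) 2477.
\bibitem{markov} M.~A. Markov and V.~F. Mukhanov, Nuovo Cimento B {\bf 86} (1985) 97.
\bibitem{mukhanov} V. Mukhanov and R. Brandenberger, Phys. Rev. Lett. {\bf 68} (1992) 1969.
\bibitem{fabris} J.~C. Fabris, R.~S. Perez, N. Pinto-Neto and S.~E. Perez Bergliaffa, arXiv:1205.3458.
\end{thebibliography}

\end{document}
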